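# Three short proofs for minimum degree ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cummings, Fahrbach and Fatehpuria proved that an exact minimum degree ordering can be computed in $O(nm)$ time. We show that this follows from running one graph search per vertex and never restarting it. We also give short proofs of their output-sensitive bounds and of their matching reduction from Orthogonal Vectors. The paper is self-contained apart from balanced search trees.

## 1. Introduction

Let $G$ be a simple undirected graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. To *eliminate* a vertex, make its neighbours pairwise adjacent and then delete it. A *minimum degree ordering* is obtained by repeatedly eliminating a vertex of minimum degree in the current graph, with ties broken arbitrarily. Isolated vertices can be output first, so we assume that there are none. Thus $n\le 2m$.

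Given an ordering, let $G^+$ be the graph of all edges that are present at some time during the elimination. Let $m^+$ be its number of edges and $\omega$ its clique number. Since $\binom{\omega}{2}\le m^+$, we have $\omega\le 2\sqrt{m^+}$.

### Previous results

Direct simulation takes $O(n^3)$ time, and the classical linear-space implementations take $O(n^2m)$ time [5]. Fahrbach et al. [2] showed that time $O(m^{4/3-\varepsilon})$ would contradict the strong exponential time hypothesis (SETH). The best bounds I know are those of Cummings, Fahrbach and Fatehpuria [1, Theorems 1.1–1.3]:

- A minimum degree ordering can be computed in $O(nm)$ time.
- One can be computed in $O(\min\{m\sqrt{m^+},\Delta m^+\}\log n)$ time and $O(m^+)$ space.
- Under SETH, no algorithm takes $O(m^{2-\varepsilon}\Delta^k)$ time, for any $\varepsilon>0$ and $k\ge0$.

I know of no proofs of these results other than the ones in [1].

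### Results

We prove all three at full strength.

**Theorem 1.** *A minimum degree ordering can be computed deterministically in $O(nm)$ time.*

**Theorem 2.** *A minimum degree ordering can be computed deterministically in $O(\min\{m\omega,\Delta m^+\}\log n)$ time and $O(m^+)$ space. In particular, the time is $O(\min\{m\sqrt{m^+},\Delta m^+\}\log n)$.*

The *Orthogonal Vectors* problem (OV) takes two lists $A,B$, each of $N$ vectors in $\{0,1\}^d$. It asks whether $\sum_i a_ib_i=0$ for some $a\in A$ and $b\in B$.

**Theorem 3.** *OV can be solved in $O(N(d+\log N))$ time plus the time to compute one minimum degree ordering of a graph with $O(N(d+\log N))$ edges and maximum degree $O(d+\log N)$.*

The SETH lower bound follows as Corollary 4. A refutation of the exponential time hypothesis, and hence of SETH, was announced in October 2026 [9] (see also [8]). It would make that corollary vacuous. We neither use nor assess the refutation. The content of the lower bound is the reduction in Theorem 3, which is unconditional.

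### What is new

**Theorem 1** has a different algorithm and proof. The proof in [1] maintains both the current graph and a cover of it by cliques. It uses a credit argument to pay for set differences, a potential for each pair of vertices to bound repeated edge insertions, and an orientation inequality to sum those bounds. We need none of these. Our algorithm never modifies the graph, and its analysis is that a graph search takes linear time.

Computing degrees by searching through eliminated vertices is classical [3, 10]. Resuming a search is the standard idea of incremental reachability (see [7]). The observation here is that these two ideas together already give the theorem.

**Theorem 2** uses the clique-merging algorithm of [1], which builds on the representation in [4], but omits its set differences. One charging argument replaces the three arguments listed above. The bound in terms of $\omega$ can also be extracted from [1], so only the proof is claimed as new.

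**Theorem 3** borrows two ideas from [1]: placing combs on pairs of blocks, and using cliques at one scale to force eliminations at the next. In [1], each coordinate receives its own recursively built "filler", whose properties are proved for every subset of eliminated auxiliary vertices. We use one explicit scaffold for all coordinates and examine one moment of the elimination. The graph is also smaller: the one in [1] has $O(Nd\log N)$ edges and maximum degree $O(d\log N)$.

## 2. The $O(nm)$ algorithm

Call a vertex *dead* if it has been eliminated and *live* otherwise. Throughout, $G$ is the input graph and $H$ is the current graph on the live vertices. A path of $G$ is *open* if all its interior vertices are dead. The following standard fact [10] is the definition of $H$ in [1].

**Path Lemma.** *Two distinct live vertices are adjacent in $H$ if and only if an open path joins them.*

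*Proof.* This holds initially. When $v$ dies, live vertices $x,y$ are joined by an open path exactly if they were joined before, or both were joined to $v$. Adjacency in $H$ is updated by the same rule. ∎

From every vertex $s$ we run a depth-first search of $G$. The search waits at each live vertex it reaches, and continues from that vertex when it dies. A Boolean array $R[s]$ stores the set of vertices reached. A counter $D[s]$ stores the number of live vertices in $R[s]\setminus\{s\}$.

```
Scan(s, x):
    for each neighbour y of x in G:
        if y ∉ R[s]:
            add y to R[s]
            if y is live then D[s] ← D[s] + 1 else Scan(s, y)

Main:
    for each vertex s:
        R[s] ← {s};  D[s] ← 0;  Scan(s, s)
    repeat n times:
        output a live vertex v with minimum D[v], and declare it dead
        for each live s with v ∈ R[s]:
            D[s] ← D[s] − 1;  Scan(s, v)
```

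**Proof of Theorem 1.** Fix $s$ and consider the period in which it is live. For $x\ne s$, the call $\mathrm{Scan}(s,x)$ is triggered by the later of two events: $x$ enters $R[s]$, and $x$ dies. So between rounds, the search from $s$ has scanned exactly $s$ and the dead members of $R[s]$, once each.

It follows that every vertex added to $R[s]$ is reached from $s$ along an open path. Conversely, $R[s]$ contains all neighbours of $s$ and all neighbours of its dead members, so it contains every open path starting at $s$. By the Path Lemma, $D[s]=\deg_H(s)$. Hence the output is a minimum degree ordering.

Each search reads each adjacency list at most once, so the $n$ searches take $O(nm)$ time. Initializing the arrays, choosing the vertices $v$ and testing $v\in R[s]$ take $O(n^2)=O(nm)$ time in total. ∎

## 3. The output-sensitive bounds

We now maintain $H$ explicitly, together with lists called *bags*. The entries of a bag are *tokens*, each labelled by a vertex. Initially each edge $xy$ of $G$ has its own bag, with two tokens labelled $x$ and $y$. These $2m$ tokens are later moved or discarded, but never copied. A bag *contains* a vertex if it has a token with that label.

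```
H ← G
repeat n times:
    output a vertex v of minimum degree in H
    W ← any bag containing v
    for each other bag B containing v:                    (a merge)
        for all x in W and y in B with x ≠ y:
            add the edge xy to H if it is absent
        move all tokens of B into W
        discard duplicates from W, keeping one token per label
    discard the token labelled v from W, and delete v from H
```

**Proof of Theorem 2.**

*Correctness.* The invariant is that each bag is a clique of $H$, and that every vertex and every edge of $H$ lies in some bag. A merge preserves this, and it adds edges only between neighbours of $v$. After the merges, $W$ is the only bag containing $v$. It therefore consists of $v$ and all its neighbours, and it is a clique. So the last line completes the elimination of $v$ and preserves the invariant.

*Counting.* In a merge, say that each token of $W$ *meets* each token of $B$. Let $M$ be the total number of meetings. Two tokens that have met share a bag until one of them is discarded, so they never meet again. Every token is eventually discarded. Charge each meeting to whichever of its two tokens is discarded first.

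Consider a token labelled $x$ just before it is discarded. All the partners it pays for are in its bag. That bag has at most two tokens per label, and its labels form a clique of $G^+$ containing $x$. The charge is therefore at most $2\omega$, and also at most $2(\deg_{G^+}(x)+1)\le4\deg_{G^+}(x)$. There are $2m$ tokens, at most $\Delta$ with each label. Hence
$$M\le\min\{4m\omega,\ 8\Delta m^+\}.$$

*Implementation.* Each vertex keeps a list of its original tokens. Each token points to its current bag or is marked as discarded. A merge takes $O(|W||B|)$ operations, including the removal of duplicates by brute force. The rest of the round for $v$ takes $O(\deg_G(v)+\deg_H(v))$ operations. These terms sum to $O(m^+)$, because each edge of $G^+$ is deleted once. Every added edge comes from a meeting, so $m^+\le m+M$. The total is thus $O(m+M)$ operations.

Store each adjacency set of $H$ in a balanced search tree. Store the live vertices in another such tree, ordered by degree and then by name. Each operation now takes $O(\log n)$ time, and the space is $O(m^+)$. ∎

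**Remark.** With an adjacency matrix, and a linear scan to choose $v$, this algorithm takes $O(n^2+m\omega)=O(nm)$ time. The algorithm FastMinimumDegree of [1] performs the same merges but tries only the pairs in $(W\setminus B)\times(B\setminus W)$. All other pairs are equal or already adjacent, and the two differences can be found by brute force in $O(|W||B|)$ time. So the proof above also gives Theorems 1.1 and 1.2 of [1] for that particular algorithm.

## 4. The reduction

By repeating vectors, we may assume that $N=5^h$ with $h\ge1$. Make one vertex for each of the $2N$ entries of $A$ and $B$, and call these vertices *terminals*. For each $s\in\{1,5,25,\dots,N\}$, cut each of the two lists into consecutive *$s$-blocks* of $s$ terminals.

A *comb* on a set $S$ of terminals is a path of $|S|$ new vertices, called its *spine*, joined to $S$ by a perfect matching. If $S$ is empty, nothing is added. Build $G$ by three rules.

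1. Make every $5$-block a clique.
2. For each power of five $s$ with $1\le s\le N/25$, and every two distinct $s$-blocks $P,Q$ in a common $25s$-block, add a comb on $P\cup Q$. Give it *level* $s$.
3. For each coordinate $i$, and all $(N/5)$-blocks $P\subseteq A$ and $Q\subseteq B$, add a comb on $\{x\in P\cup Q: x_i=1\}$. Give it level $N/5$.

Each terminal has degree at most $4+24(h-1)+5d$. Each spine vertex has degree at most $3$ and is adjacent to a terminal. So $G$ has the size and maximum degree stated in Theorem 3, and it can be built in $O(N(d+\log N))$ time.

**Proof of Theorem 3.** Take any minimum degree ordering of $G$, and let $u$ be its first terminal. Let $H$ be the current graph just before $u$ is eliminated. All terminals are live, and $u$ has minimum degree in $H$.

We show by induction over $s=1,5,\dots,N/5$ that
$$\text{every $5s$-block is a clique of $H$, and all spine vertices of level $s$ are dead.}$$

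For $s=1$, the first assertion is rule 1. For $s>1$, any two terminals in a $5s$-block share a comb of level $s/5$, by rule 2. Its spine is dead by induction, so the two terminals are adjacent by the Path Lemma.

The first assertion gives $\deg_H(u)\ge5s-1\ge4s$. A comb of level $s$ has at most $4s$ vertices, counting its terminals. An open path starting on its spine cannot leave the comb, because all terminals are live. A live vertex on that spine would therefore have degree less than $4s$, contradicting the minimality of $\deg_H(u)$. This completes the induction.

Thus only the terminals remain in $H$. Taking $s=N/5$ shows that $A$ and $B$ are cliques. No edge of $G$ joins two different spines, or joins $A$ to $B$. So $a\in A$ and $b\in B$ are adjacent in $H$ exactly when they share a comb. By rule 3, this happens exactly when $a_i=b_i=1$ for some $i$.

The non-edges of $H$ are therefore precisely the orthogonal pairs in $A\times B$. If $H$ has a non-edge, then its minimum degree vertex $u$ lies in one. To solve the instance, compare $u$ with every vector of the other list, in $O(Nd)$ time. ∎

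SETH [6] asserts that for every $\delta>0$ there is a $q$ such that $q$-SAT on $\nu$ variables cannot be solved in time $O(2^{(1-\delta)\nu})$.

**Corollary 4.** *Under SETH, for no $\varepsilon>0$ and $k\ge0$ can a minimum degree ordering be computed in time $O(m^{2-\varepsilon}\Delta^k)$. The same holds for time $O(nm^{1-\varepsilon})$ and for time $O(\sum_v\deg_G(v)^2)$.*

*Proof.* We may assume $\varepsilon\le1$. By Theorem 3, an $O(m^{2-\varepsilon}\Delta^k)$ algorithm solves OV in time $O(N^{2-\varepsilon}(d+\log N)^{k+2})$.

We recall the reduction of Williams [11]. Take a $q$-CNF formula with $\nu$ variables and $d=O(\nu^q)$ distinct clauses, and split the variables into two halves. For each assignment to a half, form the vector whose $i$th entry is $1$ exactly if that assignment makes no literal of clause $i$ true. This gives two lists of $O(2^{\nu/2})$ vectors, whose orthogonal pairs are the satisfying assignments. Hence, for every fixed $q$, we can solve $q$-SAT in time
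$$2^{(1-\varepsilon/2)\nu}\,\mathrm{poly}(\nu)=O(2^{(1-\varepsilon/3)\nu}),$$
contradicting SETH.

The other two claims follow from $nm^{1-\varepsilon}\le2m^{2-\varepsilon}$ and $\sum_v\deg_G(v)^2\le2m\Delta$. ∎
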